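\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BX}{\mathbf X}
\newcommand{\tBX}{\tilde{\mathbf X}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\BUC}{\mathrm{BUC}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Fully nonlinear PDEs driven by rough paths with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Rough paths with jumps, pathwise viscosity solutions, stochastic mean curvature flow, limit theorems}

\begin{abstract}
We give a pathwise solution theory for fully nonlinear, degenerate parabolic equations in which noise enters through several non-convex, space-dependent Hamiltonians of linear growth. The driver is a weakly geometric rough path of arbitrary roughness, and it may jump. One consequence is a global level-set theory for mean curvature flow forced by spatially inhomogeneous Brownian or L\'evy noise.
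\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction and notation}

Interfaces moving in a random medium, and games played in one, lead to equations of the form
\begin{equation}\label{main}
du=F(x,Du,D^2u)\,dt+\sum_{i=1}^d H_i(x,Du)\,dX^i\quad\text{on }[0,T]\times\R^n ,
\end{equation}
where $F$ is degenerate elliptic and $X$ is a multi-dimensional signal. For smooth $X$ these are treated by viscosity theory \cite{CIL}. For irregular $X$, the corresponding \emph{ordinary} equations are well understood. Lyons \cite{Lyo} treated continuous rough paths. Friz and Zhang \cite{FZ} and Chevyrev and Friz \cite{CF} added jumps, in the forward and the canonical (Marcus) sense respectively, and so covered all semimartingales. In \cite{FZ}, partial differential equations with jump noise are named as a further goal.

Consider the jumps first. For \eqref{main}, the forward update $u\mapsto u+\sum H_i(x,Du)\Delta X^i$ loses a derivative and does not preserve order. We therefore use the canonical rule, in which a jump is traversed along a straight line in fictitious time. This reduces the problem to continuous drivers, provided the term $F\,dt$ may be switched off for a while.

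The main obstacle is thus already present for continuous $X$. If each $H_i$ is linear in $Du$, a change of variables removes the noise. If the $H_i$ do not depend on $x$, or if $d=1$, the characteristics depend only on increments of $X$, and one is in the setting of Lions and Souganidis \cite{LS1,LS2,LS3}. In general neither holds. Solutions develop kinks, the evolution is irreversible, and the characteristics solve a genuine rough differential equation. A basic example is a hypersurface with normal velocity
\begin{equation}\label{front}
V=-\,\text{mean curvature}+\sum_{i=1}^d a_i(x)\,\dot X^i .
\end{equation}

We solve \eqref{main} globally in time, for Hamiltonians that are symbols of order one in the gradient. There are no assumptions of convexity, commutativity or uniform ellipticity, and the singular operators behind \eqref{front} are included. The results are as follows.
\begin{itemize}
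\item For every $p<\infty$, the classical solution map extends uniquely to continuous weakly geometric $p$-rough paths (Theorem \ref{rough}). For a Lipschitz datum $u_0$ and nearby drivers,
\[
\|u-\tilde u\|_\infty\le\|u_0-\tilde u_0\|_\infty+C\,\|\BX;\tBX\|_p .
\]
\item For non-singular equations, this extension is the only bounded, uniformly continuous pathwise viscosity solution in the sense of Lions and Souganidis (Theorem \ref{intrinsic}).
\item The map extends further to c\`adl\`ag rough paths, and is continuous under Skorokhod convergence with bounded $p$-variation (Theorem \ref{jumps}).
\end{itemize}

The proof rests on one test function, constructed in Section \ref{sec:char}. It starts from $\frac\lambda2|x-y|^2$ and follows two copies of the characteristic flow. We estimate the \emph{flow} in symbol norms, and never the Hamiltonian $\sum H_i\dot X^i$. The test function then stays smooth for a time that does not depend on $\lambda$. Moreover its Hessian keeps exactly the cancellation along the diagonal that second order equations require.

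\bigskip
\noindent\textbf{Further applications.}
Section \ref{sec:random} treats random drivers. Any semimartingale can drive \eqref{main}, with a single null set for all equations and data. The limit theorem of \cite{FZ} carries over: weak convergence of the drivers, with tight $p$-variation norms, implies weak convergence of the solutions. We also obtain a level-set flow for \eqref{front} that exists for all time and passes through singularities.

We do not treat coefficients that depend on $u$ itself. For Hamiltonians of superlinear growth we obtain only local results (Remark \ref{super}).

\bigskip
\noindent\textbf{Comments on literature.}
Pathwise viscosity solutions are due to Lions and Souganidis \cite{LS1,LS2,LS3}. So are the ideas of letting the penalisation solve the doubled equation, and of taking sup-convolutions along such solutions. We use both.

The notes \cite{Sou} treat second order equations with $x$-independent Hamiltonians, and first order equations with $x$-dependence and one signal, including the lifespan of the doubled solution. They also outline an argument of Lions and Souganidis for first order equations with several Brownian signals. We do not claim that case as new.

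For second order equations with $x$-dependent noise, \cite{CFO} covers Hamiltonians linear in $Du$, and \cite{FGLS} covers a Riemannian quadratic Hamiltonian with one signal. For general Hamiltonians, \cite{See} proves existence assuming a comparison principle, and \cite{BKMZ} obtains classical solutions and partial comparison results. To our knowledge, no earlier work gives uniqueness or stability for second order equations with several nonlinear, space-dependent Hamiltonians.

Mean curvature flow with spatially constant normal forcing is studied in \cite{LS2,DLN,SY}. A semigroup approach to rough PDEs with jumps is developed in \cite{BGL}. The device of filling in jumps goes back to Marcus; for rough paths see \cite{Wil,FS,CF}.

\subsection{Notations and standing assumptions}

Fix $p\in[1,\infty)$. We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, $\jb\xi=(1+|\xi|^2)^{1/2}$, and $\BUC$ for bounded, uniformly continuous functions. For $g=g(x,\xi)$ put
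\[
[g]_{m,j}:=\max_{|\alpha|+|\beta|\le j}\ \sup_{x,\xi}\ \jb\xi^{|\beta|-m}\,|\partial_x^\alpha\partial_\xi^\beta g(x,\xi)| .
\]
We work in one of two cases, \emph{regular} or \emph{singular}.
\begin{itemize}
\item[(R)] $[H_i]_{1,[p]+4}<\infty$ for all $i$. We set $H_i^\circ=H_i$ and $\omega(\xi)=\jb\xi$.
\item[(S)] Each $H_i$ is positively homogeneous of degree one in $\xi$, with derivatives up to order $[p]+4$ bounded on $\{|\xi|=1\}$. We set $H_i^\circ=\chi(\xi)H_i$ and $\omega(\xi)=|\xi|$. Here $\chi$ is smooth, $0$ for $|\xi|\le\frac12$ and $1$ for $|\xi|\ge1$.
\end{itemize}
In both cases $[H_i^\circ]_{1,[p]+4}<\infty$. The second order operator has the form
\[
F(x,\xi,A)=\inf_\alpha\sup_\beta\big\{\tr\big(\sigma_{\alpha\beta}\sigma_{\alpha\beta}^T(x,\xi)A\big)+f_{\alpha\beta}(x,\xi)\big\}.
\]
There is a constant $L$ such that, for all indices, $|\sigma|\le L$, $|f(x,0)|\le L$ and
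\begin{equation}\label{F}
\begin{aligned}
|\sigma(x,\xi)-\sigma(y,\eta)|&\le L\Big(|x-y|+\frac{|\xi-\eta|}{\omega(\xi)+\omega(\eta)}\Big),\\
|f(x,\xi)-f(y,\eta)|&\le L\big(\jb\xi|x-y|+|\xi-\eta|\big).
\end{aligned}
\end{equation}
In case (S), $\sigma$ is only defined for $\xi\ne0$. Sub- and supersolutions are then defined with the semicontinuous envelopes $F^*$ and $F_*$, as in \cite{CGG}. Case (R) contains degenerate Bellman and Isaacs operators and mean curvature flow of graphs. Case (S) contains level-set mean curvature flow, where $\sigma=I-\xi\otimes\xi/|\xi|^2$.

A \emph{$p$-rough path} always means a weakly geometric one: a path $\BX$ of finite $p$-variation in the free nilpotent group $G^{[p]}(\R^d)$, started at the identity. Smooth paths are identified with their canonical lifts. We write
\[
\|\BX;\tBX\|_{p,[s,t]}=\sum_{k\le[p]}\|\BX^k-\tBX^k\|_{p/k\text{-var},[s,t]},
\]
and $\|\BX\|_{p,[s,t]}$ for the distance to the constant path. The interval $[0,T]$ is omitted. We use two standard facts about continuous rough paths.
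\begin{itemize}
\item[(P1)] Each $p$-rough path is a uniform limit of smooth paths with bounded $\|\cdot\|_p$. Uniform convergence with bounded $\|\cdot\|_p$ implies convergence in $\|\cdot\,;\cdot\|_{p'}$ for $p<p'<[p]+1$ \cite[Ch.~8]{FV}.
\item[(P2)] For $V\in C_b^{[p]+1}$, the solution of $dy=V(y)\,d\BX$ is a Lipschitz function of $\BX$ on bounded sets. The constant depends only on $p$, the norm of $V$ and the bound. See \cite[Ch.~10]{FV} or \cite[Sec.~4]{FZ}.
\end{itemize}

A \emph{clock} is an absolutely continuous, nondecreasing function $\tau$ with $\tau_0=0$. We put $\|\tau-\tilde\tau\|_1=\int_0^T|\dot\tau-\dot{\tilde\tau}|\,dt$. For smooth $X$ and a $C^1$ clock we consider, in the viscosity sense,
\begin{equation}\label{smooth}
\partial_tu=\dot\tau_t\,F(x,Du,D^2u)+h(t,x,Du),\qquad h(t,x,\xi):=\sum_iH_i(x,\xi)\dot X^i_t .
\end{equation}
Equation \eqref{main} is the case $\tau_t=t$. We define $h^\circ$ like $h$, with $H^\circ$ in place of $H$. Objects attached to a second driver carry a tilde.

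\section{A miniature in the spatially homogeneous case}

We recall the argument of Lions and Souganidis in its simplest form. This section is motivation only.

Let $F=0$ and $H_i=H_i(\xi)$, and let $u,v$ be the solutions driven by smooth paths $X,\tilde X$ started at $0$. Then $u(t,x)-v(t,y)$ is a subsolution of the \emph{doubled equation}
\[
\partial_t\Phi=h(t,D_x\Phi)-\tilde h(t,-D_y\Phi).
\]
Solve this equation from $\Phi_0=\frac\lambda2|x-y|^2$. The characteristic with momentum $b$ satisfies
\[
\lambda(x_t-y_t)=b-\lambda\sum_iDH_i(b)\,(X^i_t-\tilde X^i_t).
\]
So $\Phi$ stays smooth as long as $\lambda\|X-\tilde X\|_\infty$ is small, and then $\Phi_t(x,x)=O(1/\lambda)$. A common Lipschitz datum satisfies $u_0(x)-u_0(y)\le\Phi_0+O(1/\lambda)$. Comparison now gives $\|u-v\|_\infty\lesssim\|X-\tilde X\|_\infty$.

When the Hamiltonians depend on $x$, the motions of $x_t$ and $y_t$ no longer cancel exactly, and their difference is multiplied by $\lambda$. When $F\ne0$, one must also control $D^2\Phi$, which has size $\lambda$. The next section deals with both points.

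\section{Characteristics and the doubled equation}\label{sec:char}

\subsection{The flow in symbol norms}

For a continuous $p$-rough path $\BX$ consider
\begin{equation}\label{char}
dx=-\partial_\xi H^\circ\,d\BX,\qquad d\xi=\partial_xH^\circ\,d\BX,\qquad dz=(H^\circ-\xi\cdot\partial_\xi H^\circ)\,d\BX .
\end{equation}
Start from $(x,\xi,0)$ at time $s$, and write the value at time $t$ as $(x+g,\xi+k,z)$. We regard $\phi_{s,t}:=(g,k,z)$ as a function of $(x,\xi)$ and put
\[
\|\phi\|_j:=[g]_{0,j}+[k]_{1,j}+[z]_{1,j}.
\]

\begin{lem}[\textbf{characteristics}]\label{flow}
There are $c,C>0$, depending on $p$ and $H$, with the following property. If $\|\BX\|_{p,[s,t]}\le c$ and $\|\tBX\|_{p,[s,t]}\le c$, then both flows exist on $[s,t]$ and
\[
\|\phi_{s,t}\|_2\le C\|\BX\|_{p,[s,t]},\qquad\|\phi_{s,t}-\tilde\phi_{s,t}\|_2\le C\|\BX;\tBX\|_{p,[s,t]} .
\]
\end{lem}

\begin{proof}
Fix $\xi_0$ and let $R=\jb{\xi_0}$. In the variables $\xi'=\xi/R$ and $z'=z/R$, the system is again \eqref{char}, with Hamiltonians $R^{-1}H_i^\circ(x,R\xi')$. On the ball $|\xi'-\xi_0/R|\le\frac12$ we have $R/2\le\jb{R\xi'}\le3R/2$. There the vector fields and their first $[p]+3$ derivatives are bounded, uniformly in $x$ and $\xi_0$.

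Adjoin the equations for the first and second derivatives with respect to the initial point. Cut the enlarged system off outside a fixed neighbourhood of its initial value. Its vector fields are then bounded in $C_b^{[p]+1}$, so (P2) applies. For small $c$ the solution never reaches the cut-off. The added components are the derivatives of the flow for smooth drivers, hence by (P1) for all drivers.

Undoing the scaling gives the second estimate at the points $(x,\xi_0)$. The first is the case of constant $\tBX$.
\end{proof}

For smooth $X$, as one-forms in the initial point and in $t$, we have the classical identity
\begin{equation}\label{cartan}
dz=\xi_t\cdot dx_t-\xi_s\cdot dx_s+h^\circ(t,x_t,\xi_t)\,dt .
\end{equation}
For fixed $t$ the last term is absent, and in that form the identity passes to rough drivers.

\subsection{The test function}

Let $\lambda\ge1$ and $\delta>0$. Suppose that for all $t\in[s,s']$
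\begin{equation}\label{small}
\|\phi_{s,t}\|_2\le\delta,\qquad\|\tilde\phi_{s,t}\|_2\le\delta,\qquad\|\phi_{s,t}-\tilde\phi_{s,t}\|_1\le\delta/\lambda .
\end{equation}
For $a,b\in\R^n$, let $(x,\xi)$ be the position at time $t$ of the $\BX$-characteristic from $(a+b/\lambda,b)$. Let $(y,\eta)$ be that of the $\tBX$-characteristic from $(a,b)$.

\begin{lem}[\textbf{doubled test function}]\label{test}
There are $\delta,C>0$, depending only on $n$, such that \eqref{small} implies the following. For each $t$, the map $(a,b)\mapsto(x,y)$ is a diffeomorphism of $\R^{2n}$. The function
\[
\Phi=\Phi^\lambda_t(x,y):=\frac{|b|^2}{2\lambda}+z(a+b/\lambda,b)-\tilde z(a,b)
\]
is $C^2$ in $(x,y)$, with $D_x\Phi=\xi$ and $D_y\Phi=-\eta$. It equals $\frac\lambda2|x-y|^2$ at $t=s$. Moreover
\begin{equation}\label{first}
\begin{gathered}
|\xi-b|+|\eta-b|+|\lambda(x-y)-b|\le\tfrac1{10}\jb b,\\
|\xi-\eta|\le\lambda^{-1}\jb b^2,\qquad\big|\lambda\Phi-\tfrac12|b|^2\big|\le\tfrac1{10}\jb b^2 .
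\end{gathered}
\end{equation}
For all $e,e'\in\R^n$,
\begin{equation}\label{hess}
\big|D^2\Phi[(e,e'),(e,e')]\big|\le C\,Q(e,e'),\qquad Q(e,e'):=\lambda|e-e'|^2+\frac{\jb b^2}\lambda\big(|e|^2+|e'|^2\big).
\end{equation}
For smooth drivers, $\Phi$ is also $C^1$ in $(t,\lambda)$, and
\begin{equation}\label{pde}
\partial_t\Phi=h^\circ(t,x,\xi)-\tilde h^\circ(t,y,\eta),\qquad\partial_\lambda\Phi=\frac{|b|^2}{2\lambda^2}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: differences.} Let $q$ be one of $g,k,z$, and let $m\in\{0,1\}$ be its order. Put
\[
G^q(a,b):=\lambda\big(q(a+b/\lambda,b)-\tilde q(a,b)\big).
\]
We claim that
\begin{equation}\label{G}
[G^q]_{m+1,1}\le C\delta .
\end{equation}
Insert $q(a,b)$ and use the mean value theorem in the first variable. This gives
\[
|G^q|+|\partial_aG^q|\le C\delta\jb b^m(|b|+1).
\]
Also $\partial_bG^q=\partial_xq(a+b/\lambda,b)+\lambda\big(\partial_\xi q(a+b/\lambda,b)-\partial_\xi\tilde q(a,b)\big)$. In the same way, this is bounded by $C\delta\jb b^m+C\delta\jb b^{m-1}(|b|+1)$. The claim follows.

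\emph{Step 2: inversion.} With $\zeta:=\lambda(x-y)$ we have
\[
y=a+\tilde g(a,b),\qquad\zeta=b+G^g,\qquad\lambda(\xi-\eta)=G^k,\qquad\lambda\Phi=\tfrac12|b|^2+G^z .
\]
Together with $|\xi-b|,|\eta-b|\le\delta\jb b$, this gives \eqref{first} for small $\delta$.

By \eqref{small} and \eqref{G}, the linear map $(da,db/\jb b)\mapsto(dy,d\zeta/\jb b)$ is within $C\delta$ of the identity. So $(a,b)\mapsto(y,\zeta)$ is a local diffeomorphism. It is proper, since $|y-a|\le\delta$ and $|\zeta-b|\le\frac1{10}\jb b$. A proper local diffeomorphism of $\R^{2n}$ is a global one.

\emph{Step 3: first derivatives.} Apply \eqref{cartan} to both flows. For smooth drivers this gives
\[
d\Phi=\xi\cdot dx-\eta\cdot dy+(h^\circ-\tilde h^\circ)\,dt+d\frac{|b|^2}{2\lambda}-b\cdot d\frac b\lambda .
\]
The last two terms add up to $\frac{|b|^2}{2\lambda^2}d\lambda$, which proves \eqref{pde}. For fixed $t$ the same computation is valid for rough drivers. So $D\Phi=(\xi,-\eta)$, which is $C^1$ in $(x,y)$.

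\emph{Step 4: the Hessian.} Take $dx=e$ and $dy=e'$, so that $d\zeta=\lambda(e-e')$. By Step 2,
\[
|da|+|db|/\jb b\le C\rho,\qquad\rho:=|e'|+\lambda|e-e'|/\jb b .
\]
From $\eta=b+\tilde k(a,b)$ we get $|d\eta|\le C\jb b\rho$. From \eqref{G} we get $|d(\xi-\eta)|\le C\lambda^{-1}\jb b^2\rho$. Now
\[
D^2\Phi[(e,e'),(e,e')]=d\eta\cdot(e-e')+d(\xi-\eta)\cdot e .
\]
This is at most $C\lambda^{-1}\jb b^2\rho\,\big(\lambda|e-e'|/\jb b+|e|\big)\le C\,Q(e,e')$ in absolute value.
\end{proof}

We fix this $\delta$ from now on. Note that \eqref{first} implies
\begin{equation}\label{sandwich}
\tfrac14\lambda|x-y|^2-C/\lambda\le\Phi^\lambda_t(x,y)\le\lambda|x-y|^2+C/\lambda .
\end{equation}

\subsection{The second order terms}

In case (S) we flatten $\Phi$ near the diagonal. Fix a smooth convex function $\vartheta$ with $\vartheta=0$ on $(-\infty,3]$, $\vartheta'>0$ on $(3,\infty)$ and $\vartheta'=1$ on $[4,\infty)$. In case (R) let $\vartheta(r)=r$. In both cases $r-4\le\vartheta(r)\le\max(r,0)$.

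Let $\mu\in[\lambda,2\lambda]$, and suppose that \eqref{small} holds with $\mu$ in place of $\lambda$. Put
\[
\Psi:=\lambda^{-1}\vartheta(\lambda\Phi^\mu_t),\qquad\theta:=\vartheta'(\lambda\Phi^\mu_t)\in[0,1].
\]
The quantities $b,\xi,\eta$ now refer to $\Phi^\mu$, so $D\Psi=(\theta\xi,-\theta\eta)$. From \eqref{first} we read off two facts for case (S):
\begin{equation}\label{flat}
\theta>0\ \Longrightarrow\ |b|\ge2\text{ and }|\xi|,|\eta|\ge\tfrac12\jb b>1;\qquad\qquad\theta<1\ \Longrightarrow\ |b|\le5 .
\end{equation}

\begin{lem}[\textbf{structure inequality}]\label{struct}
There is $C_0=C_0(n,L)$ with the following property. Suppose that, at a point $(x,y)$,
\[
\diag(A,-B)\le D^2\Psi+\beta I,\qquad|\xi'-\theta\xi|\le\beta,\qquad|\eta'-\theta\eta|\le\beta .
\]
Then
\begin{align*}
F^*(x,\xi',A)-F_*(y,\eta',B)&\le C_0\jb b^2/\lambda+o(1),\\
\max\big\{F^*(x,\xi',A),\,-F_*(y,\eta',B)\big\}&\le C_0\big(\lambda+\jb b^2/\lambda\big)+o(1).
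\end{align*}
Here $o(1)\to0$ as $\beta\to0$, for fixed $\lambda$ and uniformly for bounded $b$.
\end{lem}

\begin{proof}
After enlarging $\beta$ slightly, it is enough to treat $F$ itself at non-zero $\xi',\eta'$.

Let $\theta_1=\vartheta''(\lambda\Phi)$, so that $D^2\Psi=\theta D^2\Phi+\lambda\theta_1D\Phi\otimes D\Phi$. Where $\theta_1\neq0$ we have $|b|\le5$, and there \eqref{first} gives $\lambda|\xi\cdot e-\eta\cdot e'|^2\le CQ(e,e')$. Hence
\[
D^2\Psi\le C(\theta+\theta_1)\,Q .
\]
Fix the indices of $F$, and write $\sigma=\sigma(x,\xi')$ and $\sigma'=\sigma(y,\eta')$. Test the matrix inequality on corresponding columns of $\sigma$ and $\sigma'$:
\[
\tr(\sigma\sigma^TA)-\tr(\sigma'\sigma'^TB)\le C(\theta+\theta_1)\big(\lambda|\sigma-\sigma'|^2+\jb b^2/\lambda\big)+C\beta .
\]
If $\theta=0$, then also $\theta_1=0$. If $\theta>0$, then \eqref{F}, \eqref{first} and \eqref{flat} give
\[
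|\sigma-\sigma'|\le C\jb b/\lambda+C\min(1,\beta/\theta).
\]
Moreover $(\theta+\theta_1)\min(1,\beta/\theta)^2\to0$ uniformly as $\beta\to0$, because $\theta_1\to0$ when $\theta\to0$. So the difference of the traces is at most $C\jb b^2/\lambda+o(1)$. By \eqref{F} and \eqref{first}, the same bound holds for $f(x,\xi')-f(y,\eta')$. These bounds are uniform in the indices, which proves the first claim.

For the second, test the matrix inequality on $(e,0)$ and on $(0,e')$. Then use $|f|\le C\jb b+o(1)$ and $\jb b\le\lambda+\jb b^2/\lambda$.
\end{proof}

\section{Comparison for two different drivers}

In this section the drivers are smooth and the clocks are $C^1$. Let $u$ be a bounded upper semicontinuous subsolution of \eqref{smooth} for $(\tau,X)$. Let $v$ be a bounded lower semicontinuous supersolution for $(\tilde\tau,\tilde X)$. Put
\[
m_t(\lambda):=\sup_{x,y}\Big\{u(t,x)-v(t,y)-\frac\lambda2|x-y|^2\Big\},\qquad\kappa:=\tau+\tilde\tau,\qquad K:=4C_0 .
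\]

\begin{prop}[\textbf{local comparison}]\label{local}
Let $\lambda\ge1$. Suppose that \eqref{small} holds on $[s,s']$ with $2\lambda$ in place of $\lambda$, and that $K(\kappa_{s'}-\kappa_s)\le\log2$. Then for $t\in[s,s')$,
\[
m_t(4\lambda)\le m_s(\lambda)+\frac C\lambda+C_0\lambda\int_s^t|\dot\tau-\dot{\tilde\tau}|\,dr,\qquad C=C(n,L).
\]
\end{prop}

\begin{proof}
We let the penalisation parameter grow in time. Put
\[
\mu_t:=\lambda e^{K(\kappa_t-\kappa_s)}\in[\lambda,2\lambda],\qquad\Psi_t:=\lambda^{-1}\vartheta(\lambda\Phi_t^{\mu_t}).
\]
By \eqref{pde},
\begin{equation}\label{Psi}
\partial_t\Psi=h(t,x,\theta\xi)-\tilde h(t,y,\theta\eta)+\theta K\dot\kappa\,\frac{|b|^2}{2\mu_t}.
\end{equation}
In case (S) this uses homogeneity, and the fact from \eqref{flat} that the cut-off $\chi$ equals one at $\xi$ and $\eta$ whenever $\theta>0$. Define
\[
\psi(t):=m_s(\lambda)+\frac4\lambda+\frac{27C_0}\lambda(\kappa_t-\kappa_s)+C_0\lambda\int_s^t|\dot\tau-\dot{\tilde\tau}|\,dr .
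\]
We claim that $u(t,x)-v(t,y)\le\Psi_t(x,y)+\psi(t)$ for $t\in[s,s')$. By \eqref{sandwich} we have $\Psi_t\le2\lambda|x-y|^2+C/\lambda$, so the claim implies the proposition.

The claim holds at $t=s$. Suppose that it fails at a later time. Then for some $\gamma>0$ and all small $\beta>0$, the function
\[
u(t,x)-v(t,y)-\Psi_t(x,y)-\psi(t)-\frac\gamma{s'-t}-\beta\jb x
\]
attains a positive maximum at a point with $s<t<s'$. Since $u$ and $v$ are bounded, \eqref{first} shows that $b$ is bounded at this point, uniformly in $\beta$.

Apply the parabolic theorem on sums \cite[Thm.~8.3]{CIL}, with $\beta$ as its free parameter. Its boundedness hypothesis holds because $F$ and $h$ are locally bounded. We obtain matrices with $\diag(A,-B)\le D^2\Psi+O(\beta)$ such that, with $\xi'=\theta\xi+\beta x/\jb x$,
\[
\frac\gamma{(s'-s)^2}+\dot\psi+\partial_t\Psi\le\dot\tau F^*(x,\xi',A)-\dot{\tilde\tau}F_*(y,\theta\eta,B)+h(t,x,\xi')-\tilde h(t,y,\theta\eta).
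\]
The function $h$ is Lipschitz in the gradient. So by \eqref{Psi} the Hamiltonians cancel up to $O(\beta)$. This error depends on $\|\dot X\|_\infty$, which is harmless since $\beta\to0$ with $X$ fixed.

Split each of $\dot\tau$ and $\dot{\tilde\tau}$ into $\min(\dot\tau,\dot{\tilde\tau})$ and a non-negative remainder. Lemma \ref{struct} then gives
\[
\dot\tau F^*-\dot{\tilde\tau}F_*\le C_0\dot\kappa\jb b^2/\lambda+C_0\lambda|\dot\tau-\dot{\tilde\tau}|+o(1).
\]
Since $K/(2\mu_t)\ge C_0/\lambda$, we arrive at
\[
\frac\gamma{(s'-s)^2}+\frac{C_0\dot\kappa}\lambda\big(27+\theta|b|^2-\jb b^2\big)\le o(1).
\]
The bracket is positive, because either $\theta=1$ or $|b|\le5$. This is a contradiction for small $\beta$.
\end{proof}

\begin{thm}[\textbf{global comparison}]\label{global}
Suppose that $\|\BX\|_p,\|\tBX\|_p,\tau_T,\tilde\tau_T\le M$. There are $c,C>0$, depending only on $n,p,L,H,M$, with the following property. If $\lambda\ge1$ and $\lambda\|\BX;\tBX\|_p\le c$, then for all $t<T$ and all $x,y$,
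\begin{equation}\label{est}
u(t,x)-v(t,y)\le m_0(\lambda)+C\Big(\lambda|x-y|^2+\frac1\lambda+\lambda\|\tau-\tilde\tau\|_1\Big).
\end{equation}
\end{thm}

\begin{proof}
The function $\sum_k\|\BX^k\|^{p/k}_{p/k\text{-var},[s,t]}$ is continuous and superadditive in $(s,t)$. The same is true for $\tBX$ and for $\kappa_t-\kappa_s$. So there is a partition $0=t_0<\dots<t_N=T$, with $N$ bounded in terms of $n,p,L,H,M$, that has the following property. On each interval $[t_j,t_{(j+2)\wedge N}]$, Lemma \ref{flow} applies and gives the first two bounds in \eqref{small}, and $K\kappa$ increases by at most $\log2$.

For small $c$, the same lemma gives the third bound in \eqref{small} with $2\cdot4^N\lambda$ in place of $\lambda$. Now apply Proposition \ref{local} successively at the times $t_j$, with parameters $4^j\lambda$.
\end{proof}

For $u_0\in\BUC(\R^n)$ put
\[
\rho_{u_0}(\lambda):=\sup_{x,y}\Big\{u_0(x)-u_0(y)-\frac\lambda2|x-y|^2\Big\}.
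\]
This tends to $0$ as $\lambda\to\infty$, and it is at most $\Lip(u_0)^2/(2\lambda)$.

Taking equal drivers and clocks and $\lambda\to\infty$ in \eqref{est} gives the usual comparison principle for \eqref{smooth} with $\BUC$ data. For $u_0\in C_b^2$, the functions $u_0\pm Ct$ are barriers, so Perron's method \cite{CIL,CGG} yields a unique solution. General $u_0\in\BUC$ is reached by approximation. The solution is uniformly continuous in $x$ by \eqref{est}, and then in $t$ by the same barriers.

\section{Equations driven by continuous rough paths}

\subsection{The solution map}

\begin{thm}[\textbf{well-posedness and stability}]\label{rough}
Assume \emph{(R)} or \emph{(S)}. The solution map of \eqref{smooth} extends uniquely to a map
\[
(u_0,\tau,\BX)\longmapsto u=u[u_0,\tau,\BX]\in\BUC([0,T]\times\R^n),
\]
defined for all $u_0\in\BUC$, all clocks and all continuous $p$-rough paths, with the following continuity property.
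\begin{enumerate}
\item[(i)] Suppose that $u_0^k\to u_0$ uniformly, $\|\tau^k-\tau\|_1\to0$, and $\BX^k\to\BX$ uniformly with $\sup_k\|\BX^k\|_p<\infty$. Then $u^k\to u$ uniformly.
\end{enumerate}
The extension has these further properties.
\begin{enumerate}
\item[(ii)] Let $\|\BX\|_p,\|\tBX\|_p,\tau_T,\tilde\tau_T\le M$. There are $c,C$, depending only on $n,p,L,H,M$, such that for all $\lambda\geq1$ with $\lambda\|\BX;\tBX\|_p\le c$,
\[
\|u-\tilde u\|_\infty\le\|u_0-\tilde u_0\|_\infty+\rho_{u_0}(\lambda)+C/\lambda+C\lambda\|\tau-\tilde\tau\|_1 .
\]
\item[(iii)] If $u_0$ is Lipschitz, then so is $u(t,\cdot)$, uniformly in $t$. If also $\tau=\tilde\tau$ and $\|\BX;\tBX\|_p\le c$, then
\[
\|u-\tilde u\|_\infty\le\|u_0-\tilde u_0\|_\infty+C\big(1+\Lip(u_0)^2\big)\|\BX;\tBX\|_p .
\]
\item[(iv)] The map preserves the order of initial data, and is compatible with restarting at an intermediate time. If $\varrho:[0,T']\to[0,T]$ is absolutely continuous, nondecreasing and onto, then
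\[
u[u_0,\tau\circ\varrho,\BX\circ\varrho]_t=u[u_0,\tau,\BX]_{\varrho(t)} .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Fix $p'\in(p,[p]+1)$. Since $[p']=[p]$, Theorem \ref{global} holds with $p'$ in place of $p$. Apply it with $x=y$, and then with the two solutions exchanged. This gives (ii) for smooth drivers and $C^1$ clocks, in the $p'$-variation distance.

Now approximate $\BX$ as in (P1), and $\tau$ in $\|\cdot\|_1$ by $C^1$ clocks. By the estimate just obtained, with $\lambda$ large and fixed, the solutions form a Cauchy sequence. Its limit does not depend on the approximation, and we take it as the definition of $u$. The estimate \eqref{est} passes to the limit, still with the $p'$-variation distance. By (P1) this gives (i). Since $\|\cdot\,;\cdot\|_{p'}\le\|\cdot\,;\cdot\|_p$, it also gives (ii). Uniqueness of the extension follows from (P1).

For (iii), use \eqref{est} with $v=u$ and $\lambda=1/|x-y|$, for $|x-y|\le1$. Then use (ii) with $\lambda=c/\|\BX;\tBX\|_p$.

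The first two claims in (iv) pass to the limit. The last is a change of variables when $X$ is smooth, $\tau\in C^1$, and $\varrho$ is smooth with positive derivative. Using (i), approximate first a general $\varrho$ in $W^{1,1}$, and then general $\tau$ and $\BX$. The second approximation is legitimate because $p$-variation and $\|\cdot\|_1$ do not change under $\varrho$.
\end{proof}

\begin{rem}[\textbf{superlinear Hamiltonians}]\label{super}
The constants in Proposition \ref{local} do not involve $H$. So on the first interval, Lipschitz data give $\Lip u(t,\cdot)\le R:=C(n,L)(1+\Lip u_0)$. Suppose now that the $H_i$ are only bounded in $C^{[p]+4}$ on each set $\{|\xi|\le r\}$, and that $F$ is as in (R). Cutting $H$ off outside $\{|\xi|\le R+1\}$ then gives the theorem for a short time. For global results some growth condition is to be expected: for $H=\xi^2\sin x$ and $X_t=t$, the characteristic at $x=0$ solves $\dot\xi=\xi^2$ and explodes.
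\end{rem}

\subsection{Intrinsic characterisation}

Assume (R) and $\tau_t=t$. Let $\varphi\in C_b^2(\R^n)$. For $t$ near $t_0$, the map $x\mapsto x+g_{t_0,t}(x,D\varphi(x))$ is a diffeomorphism; for $t<t_0$ we use the backward flow. Define $W=W^{t_0,\varphi}$ by
\[
W\big(t,\,x+g_{t_0,t}(x,D\varphi(x))\big)=\varphi(x)+z_{t_0,t}(x,D\varphi(x)).
\]
By \eqref{cartan}, the characteristics carry the $1$-jet of $\varphi$ to that of $W(t,\cdot)$. The functions $W,DW,D^2W$ are continuous and depend continuously on the driver, locally uniformly. For smooth $X$ we have $\partial_tW=h(t,x,DW)$. Near $(t_0,x_0)$, the function $W$ only depends on $\varphi$ near $x_0$, so $\varphi$ may be given locally.

\begin{defi}[Lions--Souganidis; see \cite{Sou,See}]
A function $u\in\BUC([0,T]\times\R^n)$ is a \emph{pathwise subsolution} of \eqref{main} if the following holds. Whenever $\psi\in C^1$ and $u-W^{t_0,\varphi}-\psi(t)$ has a local maximum at $(t_0,x_0)$, with $0<t_0<T$, one has
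\[
\dot\psi(t_0)\le F\big(x_0,D\varphi(x_0),D^2\varphi(x_0)\big).
\]
Supersolutions are defined symmetrically, and a \emph{pathwise solution} is both.
\end{defi}

\begin{thm}[\textbf{uniqueness of pathwise viscosity solutions}]\label{intrinsic}
Assume \emph{(R)}, and let $\bar u$ be the solution from Theorem \ref{rough} with datum $u_0$. Then $\bar u$ is a pathwise solution. Every pathwise subsolution with $u(0,\cdot)\le u_0$ satisfies $u\le\bar u$, and symmetrically for supersolutions. In particular, $\bar u$ is the only pathwise solution with datum $u_0$.
\end{thm}

\begin{proof}
\emph{Existence.} Let $\bar u-W-\psi$ have a local maximum at $(t_0,x_0)$, with $W=W^{t_0,\varphi}$. Let $W_\gamma$ be generated by $\varphi+\gamma|x-x_0|^2$. The $1$-jets of $W_\gamma$ and $W$ agree along the characteristic $x_t$ through $x_0$. Hence $W_\gamma-W\ge\frac\gamma2|x-x_t|^2$ near $(t_0,x_0)$. So $\bar u-W_\gamma-\psi-(t-t_0)^2$ has a strict local maximum there.

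For smooth approximations of $\BX$, the corresponding function $u^k-W^k_\gamma-\psi-(t-t_0)^2$ has local maxima converging to $(t_0,x_0)$. In the classical viscosity inequality at these points, the Hamiltonian cancels against $\partial_tW^k_\gamma$. Let $k\to\infty$ and then $\gamma\to0$.

\emph{Uniqueness.} Let $u$ be a pathwise subsolution. By Theorem \ref{rough}(iv), it is enough to work on an interval $[s,s']$ where $\|\BX\|_{p,[s,s']}$ is small, with $\bar u$ restarted from $u(s,\cdot)$. Given $\lambda$, let $\tilde X$ be a smooth approximation of $\BX$ for which \eqref{small} holds. Put
\[
w(t,y):=\sup_x\big\{u(t,x)-\Phi^\lambda_t(x,y)\big\}.
\]
Then $w$ is bounded and continuous, $w\ge u-C/\lambda$, and $w(s,\cdot)\le u(s,\cdot)+\rho_{u(s,\cdot)}(\lambda)$. At a maximising $x$ we have $\Phi(x,y)\le\Phi(y,y)+u(t,x)-u(t,y)$. By \eqref{first}, \eqref{sandwich} and uniform continuity, it follows that $C_0\jb b^2/\lambda\le r(\lambda)$ at such points. Here $r(\lambda)\to0$ as $\lambda\to\infty$, independently of $\tilde X$.

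We claim that, in the classical viscosity sense,
\begin{equation}\label{w}
\partial_tw\le F(y,Dw,D^2w)+\tilde h(t,y,Dw)+r(\lambda).
\end{equation}
Let a smooth function $\varphi(t,y)$ touch $w$ from above at $(t_0,y_0)$, and let $x_0$ be a corresponding maximiser. Let $U$ be the local classical solution of $\partial_tU=\tilde h(t,y,DU)$ with $U(t_0,\cdot)=\varphi(t_0,\cdot)+\gamma|\cdot-y_0|^2$. By Taylor's formula, near $(t_0,y_0)$ we have $\varphi\le U+\psi$, where
\[
\psi(t)=\big(\partial_t\varphi-\tilde h(\cdot,\cdot,D\varphi)\big)(t_0,y_0)\,(t-t_0)+C_\gamma(t-t_0)^2 .
\]
Thus $u(t,x)\le\Phi_t(x,y)+U(t,y)+\psi(t)$ near $(t_0,x_0,y_0)$, with equality at that point.

The function $y\mapsto\Phi_{t_0}(x_0,y)+U(t_0,y)$ has a local minimum at $y_0$, with Hessian at least $2\gamma I$. So for $(t,x)$ near $(t_0,x_0)$, the function $\Phi_t(x,\cdot)+U(t,\cdot)$ has a unique critical point near $y_0$, and it is a minimum. Call the minimal value $W(t,x)$. It is $C^2$ in $x$.

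At the critical point we have $DU=\eta$ and $DW=\xi$. Move $(x,\xi)$ along the $\BX$-characteristic and $(y,\eta)$ along the $\tilde X$-characteristic. The relation $DU=\eta$ persists, so $y$ remains the critical point. The value of $W$ changes by $(z-\tilde z)+\tilde z=z$. Hence $W$ is the test function generated by $W(t_0,\cdot)$.

Since $u-W-\psi$ has a local maximum at $(t_0,x_0)$, we get $\dot\psi(t_0)\le F(x_0,\xi,D^2W)$. Also $W(t_0,x)-U(t_0,y)\le\Phi_{t_0}(x,y)$ locally, with equality at $(x_0,y_0)$. Therefore $\diag(D^2W,-D^2U)\le D^2\Phi$, and Lemma \ref{struct} gives
\[
\dot\psi(t_0)\le F(y_0,D\varphi,D^2\varphi+2\gamma I)+r(\lambda).
\]
Letting $\gamma\to0$ proves \eqref{w}.

Let $v$ be the solution driven by $\tilde X$ from $u(s,\cdot)$. By \eqref{w} and classical comparison,
\[
u\le v+\rho_{u(s,\cdot)}(\lambda)+Tr(\lambda)+C/\lambda\quad\text{on }[s,s'].
\]
Let $\tilde X\to\BX$ and then $\lambda\to\infty$. Supersolutions are treated in the same way.
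\end{proof}

\begin{example}[\textbf{the solution sees the area}]\label{area}
Assume (R) with $d=p=2$. Let $\BX$ have first level zero and second level $(t-s)(e_1\otimes e_2-e_2\otimes e_1)$. Then \eqref{char} is the ordinary differential equation of the Lie bracket of its two vector fields. This is the characteristic system of
\[
\{H_1,H_2\}=\partial_xH_1\cdot\partial_\xi H_2-\partial_\xi H_1\cdot\partial_xH_2 .
\]
Pathwise solutions are defined through the characteristics alone. So by Theorem \ref{intrinsic}, $u$ is the viscosity solution of $\partial_tu=F+\{H_1,H_2\}(x,Du)$. Since $\BX$ is a limit of smooth loops of vanishing diameter, the solution map is in general not continuous in the uniform norm of $X$.
\end{example}

\section{Jumps and stability under the Skorokhod metric}

For $\mathbf g\in G^{[p]}(\R^d)$, let $J(\mathbf g)$ be the time-one solution operator from Theorem \ref{rough}, with zero clock and driver $r\mapsto\exp(r\log\mathbf g)$. If $\log\mathbf g=c\in\R^d$, then $J(\mathbf g)$ is the time-one map of the Hamilton--Jacobi equation $\partial_rw=\sum_ic^iH_i(x,Dw)$. Write $\Delta_t\BX=\BX_{t-}^{-1}\BX_t$.

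For a piecewise constant rough path with finitely many jumps, the meaning of \eqref{main} is now clear. One solves $\partial_tu=F$ between the jumps, and applies $J(\Delta_t\BX)$ at each jump. We call this the \emph{splitting solution}.

\begin{thm}[\textbf{equations driven by c\`adl\`ag rough paths}]\label{jumps}
Assume \emph{(R)} or \emph{(S)}, and let $u_0\in\BUC$. There is a unique map $\BX\mapsto u$, from c\`adl\`ag $p$-rough paths to $D([0,T],\BUC(\R^n))$, with these two properties.
\begin{enumerate}
\item[(i)] For piecewise constant $\BX$, it gives the splitting solution.
\item[(ii)] If $\BX^k\to\BX$ in the Skorokhod $J_1$ topology and $\sup_k\|\BX^k\|_p<\infty$, then $u^k\to u$ in the $J_1$ topology.
\end{enumerate}
It satisfies $u_t=J(\Delta_t\BX)u_{t-}$. For continuous $\BX$ it agrees with Theorem \ref{rough}.
\end{thm}

\begin{proof}
\emph{Construction.} Choose a countable set $\mathcal J\subset(0,T]$ containing the jump times, and summable lengths $\ell_t>0$ for $t\in\mathcal J$. Put $\varsigma(t)=t+\sum_{r\le t}\ell_r$. Let $\tau$ be the nondecreasing left inverse of $\varsigma$, which is a $1$-Lipschitz clock. Define $\hat\BX$ by $\hat\BX_{\varsigma(t)}=\BX_t$ and, on the inserted intervals, by
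\[
\hat\BX_{\varsigma(t-)+r\ell_t}=\BX_{t-}\exp(r\log\Delta_t\BX),\qquad0\le r\le1 .
\]
This path is continuous. Each of its increments is a product of at most two increments inside inserted segments and one increment of $\BX$, with left limits allowed as endpoints. In a homogeneous norm we have $\|\exp(r\log\mathbf g)\|\le Cr^{1/[p]}\|\mathbf g\|$. So the $p$-th power of the $p$-variation of a segment is at most $C\|\Delta_t\BX\|^p$. It follows that $\|\hat\BX\|_p$ is bounded in terms of $\|\BX\|_p$. We set
\[
u_t:=u[u_0,\tau,\hat\BX]_{\varsigma(t)} .
\]
Two choices of $(\mathcal J,\ell)$ with nested sets differ by an absolutely continuous, nondecreasing change of parameter. By Theorem \ref{rough}(iv), $u$ therefore does not depend on the choice. The same statement gives (i), the jump rule, and the agreement for continuous $\BX$.

\emph{Continuity.} Let $\BX^k\to\BX$ as in (ii). By the equivalence of the two Skorokhod metrics \cite[Sec.~12]{Bil}, there are bi-Lipschitz time changes $\varrho_k$ such that
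\[
\|\log\dot\varrho_k\|_{L^\infty}\to0\qquad\text{and}\qquad\BX^k\circ\varrho_k\to\BX\ \text{ uniformly}.
\]
Fill in $\BX$ and all the paths $\BX^k\circ\varrho_k$ with one common choice of $(\mathcal J,\ell)$. The filled paths converge uniformly, with bounded $p$-variation.

By Theorem \ref{rough}(iv), $u^k\circ\varrho_k$ is obtained from the $k$-th filled path and the clock $\varrho_k\circ\tau$. Moreover $\|\varrho_k\circ\tau-\tau\|_1=\int_0^T|\dot\varrho_k-1|\,dt\to0$. So Theorem \ref{rough}(i) gives $u^k\circ\varrho_k\to u$ uniformly.

\emph{Uniqueness.} The piecewise constant discretisations of $\BX$ converge to $\BX$ in $J_1$ as the mesh tends to zero, without increasing $\|\cdot\|_p$; see \cite[Sec.~5.3]{FZ}. So (i) and (ii) determine the map.
\end{proof}

\section{Random drivers}\label{sec:random}

\subsection{Semimartingales and weak convergence}

Let $2<p<3$. The canonical lift of a c\`adl\`ag semimartingale $X$ is almost surely a $p$-rough path, with $\log\Delta_t\BX=\Delta_tX$ \cite{CF}. Outside one null set, Theorem \ref{jumps} therefore solves \eqref{main} for all admissible $F$, $H$ and $u_0$.

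For Brownian motion, the dyadic piecewise linear approximations converge almost surely in $p$-variation \cite[Ch.~13]{FV}. So the solution is the almost sure uniform limit of the classical Wong--Zakai solutions.

The next statement, valid for every $p$, is the counterpart of the limit theorem for random rough differential equations in \cite[Sec.~6.1]{FZ}.

\begin{coro}[\textbf{limit theorem}]
Let random c\`adl\`ag $p$-rough paths $\BX^k$ converge in law to $\BX$ in the $J_1$ topology, and let $\{\|\BX^k\|_p\}$ be tight. Then the solutions $u^k$ converge in law to $u$ in $D([0,T],\BUC(\R^n))$.
\end{coro}

\begin{proof}
The solution map is continuous on each of the Borel sets $\{\|\cdot\|_p\le M\}$. So it is measurable and has separable range. Every subsequence has a further subsequence along which $(\BX^k,\|\BX^k\|_p)$ converges in law. By Skorokhod representation we may take this convergence to be almost sure. Now apply Theorem \ref{jumps}(ii).
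\end{proof}

\subsection{Mean curvature flow in a random medium}

The level-set form of \eqref{front} is
\begin{equation}\label{mcf}
du=\tr\Big[\Big(I-\frac{Du\otimes Du}{|Du|^2}\Big)D^2u\Big]dt+\sum_{i=1}^da_i(x)\,|Du|\,dX^i .
\end{equation}
For $a_i\in C_b^{[p]+4}$ this falls under (S).

\begin{coro}[\textbf{level-set flow}]
Let $\BX$ be a c\`adl\`ag $p$-rough path, for instance the lift of a Brownian or L\'evy sample path. Then \eqref{mcf} has a global solution for every $u_0\in\BUC$, with the stability properties of Theorems \ref{rough} and \ref{jumps}.

Let $E_0$ be compact, and choose $u_0$ with $\{u_0\ge0\}=E_0$ and $\limsup_{|x|\to\infty}u_0<0$. Then the sets $E_t=\{u(t,\cdot)\ge0\}$ do not depend on the choice of $u_0$. The evolution $E_0\mapsto E_t$ preserves inclusion.
\end{coro}

\begin{proof}
Only the statements about sets remain to be shown. For smooth drivers, $\Theta(u)$ solves \eqref{mcf} whenever $u$ does and $\Theta$ is continuous and nondecreasing \cite{CGG,ES}. This property passes to the limit in Theorem \ref{rough}, and hence holds in Theorem \ref{jumps}.

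Let $u_0'$ and $u_0$ represent compact sets $E_0'\subset E_0$ in the stated way. For each $r<0$ we have $\sup\{u_0'(x):u_0(x)\le r\}<0$. So there is a continuous nondecreasing $\Theta$, negative on $(-\infty,0)$, with $u_0'\le\Theta(u_0)$. Then $u'\le\Theta(u)$, and so $E_t'\subset E_t$. The case $E_0'=E_0$ gives independence of the choice of $u_0$.
\end{proof}

\end{document}
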